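\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ee}{\mathrm{e}}

\title[Bounded Learning on Networks]{A Short Proof that the Speed of Learning on Networks is Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Strack and Tamuz proved that long-lived, rational agents who watch one another's actions on a strongly connected network learn no faster than a constant determined by their private signals. We give a one-page proof of this theorem, in its full generality and with half the original constant. The proof makes no reference to beliefs. It changes the distribution of the signals at a late date and considers the first agent to break the consensus.
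\end{abstract}

\maketitle

\section{Introduction}

We study how quickly a group can learn an unknown state when each member sees a stream of private signals and the actions of her neighbors. Pooling the signals would make the speed of learning proportional to the size of the group. \citet*{HST} showed that when only actions are seen, the equilibrium speed is bounded, however large the group. Our contribution is a short, elementary proof of their theorem.

More precisely, suppose that no signal has a log-likelihood ratio larger than $M/2$. Their theorem says that in equilibrium, on a strongly connected network, the probability of a mistake decays at an exponential rate of at most $M$. The agents may be myopic or forward-looking, and the signal distributions may vary across agents and over time. We obtain the bound $M/2$ under the same assumptions (Theorem~\ref{thm:main}).

The argument runs as follows. Suppose that everyone learns faster than $M/2$. Give the agents signals from one state until a late period $T$, and from another state afterwards. Since they learn, someone must at some point after $T$ dissent from the action that suited the first state. The first dissenter has seen only unanimity since $T$, so she cannot tell whether anyone else's signals have changed. There would therefore also have been a dissent, by her or by someone else, had her signals been the only ones to change. But changing one agent's signals multiplies the probability of a dissent in period $t$ by at most $\ee^{Mt/2}$. This is too little to offset the assumed speed of learning, and we have a contradiction.

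The original proof combines four lemmas with an argument about an outside observer. The lemmas show that strategic agents eventually act myopically, that all agents learn at the same speed, that the likelihood ratio of the observed actions almost surely grows quickly, and that the likelihood ratio of an agent's signals given those actions does not. We keep only the second, whose short proof we include. Everything else is replaced by a deterministic observation about the first dissenter and a union bound. We compute no posterior, condition on no history of actions, and use no limit theorem of probability.

\subsection*{Related Literature}
\citet*{HMST} bounded the speed of learning of myopic agents on the complete network by estimating the probability of a long wrong consensus. \citet{HST} treat general networks and forward-looking agents. The model, the imitation argument of Lemma~\ref{lem:imitation}, and the insight that very fast learning would shut off the flow of information are theirs.

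The closest later work is \citet{Brandl}, who discovered that equilibrium is needed only for the imitation step: under arbitrary strategies, the speed of the slowest agent is bounded by a Kullback--Leibler divergence. We divide the proof in the same way. Brandl allows unbounded and correlated signals, and his constant is smaller than $M/2$. However, he assumes that signals are identically distributed over time, so his theorem does not contain that of \citet{HST}. His analysis draws on large deviations theory and on the sets of signal trajectories consistent with a history of actions.\footnote{This description follows the account in the main text of \citet{Brandl}. We have not made a line-by-line comparison with its appendix.} Our argument needs neither, and once the law of large numbers is added it also yields his bound (Appendix~\ref{app:kl}).

Two recent papers address finer questions. For symmetric binary signals, \citet{Liu} finds the best equilibrium speed for each group size. The upper bound there selects an infinite history of positive probability, factors its likelihood across agents, and estimates the survival probability of a random walk that is tilted after a late date. \citet{Rospuskova} proves lower bounds on the speed, using auxiliary distributions in which one agent's signals follow a different law from the others'.

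Our main device has a precedent in communication complexity. Lemma~\ref{lem:dissent} is a form of the rectangle, or cut-and-paste, property of protocols \citep[see][]{BJKS}, which also underlies the likelihood factorizations in the papers above. \citet{BGMNW} use this property in distributed estimation, to compare changing the input distribution of all machines with changing that of one machine at a time. We make the same comparison, but start it at a late date, when play is almost certainly unanimous. This is why a union bound can take the place of their information inequalities.

\section{Model}

The model is that of \citet{HST}. The agents are $N=\{1,\ldots,n\}$ and the periods are $t=1,2,\ldots$. A state $\omega$ is drawn once, from a full-support prior on a finite set $\Omega$ with at least two elements. In period $t$ agent $i$ takes an action $a^i_t$ in a finite set $A$.

\subsection{Utility and Optimal Actions}
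Action $a$ yields flow utility $u(a,\fg)$ in state $\fg$. Each state $\fg$ has exactly one optimal action $a^\fg$, and different states have different optimal actions. Any action other than $a^\omega$ is a \emph{mistake}.

\subsection{Agents' Information}
In period $t$ agent $i$ privately sees a signal $s^i_t$, whose distribution in state $\fg$ is $\mu^{i,\fg}_t$. Given the state, all signals are independent. The distributions of a signal in the different states are mutually absolutely continuous, and
\begin{equation}\label{eq:M}
M=2\sup_{\ff,\fg,i,t,s}\left|\log\frac{d\mu^{i,\fg}_t}{d\mu^{i,\ff}_t}(s)\right|<\infty.
\end{equation}
In \citet{HST} signals take finitely many values; here they may lie in any measurable space.

Agent $i$ also sees the actions of her neighbors $N_i\subseteq N$, where $i\in N_i$. Her \emph{private history} in period $t$ consists of $s^i_1,\ldots,s^i_t$ and the actions $a^j_k$ with $j\in N_i$ and $k<t$. The network is \emph{strongly connected} if every agent can be reached from every other by repeatedly passing to a neighbor.

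\subsection{Strategies and Equilibrium}
A strategy is a measurable map from private histories to actions. For a discount factor $\delta\in(0,1)$, an \emph{equilibrium} is a Nash equilibrium of the game with payoffs
\[
(1-\delta)\sum_{t\geq1}\delta^{t-1}\E[u(a^i_t,\omega)].
\]
For $\delta=0$ the agents are myopic, and an equilibrium is a profile in which every agent maximizes her expected flow utility in every period. Mixed strategies are included in this description, since a private randomization device can be appended to each signal without changing $M$.

\subsection{Speed of Learning}
Given a strategy profile, agent $i$'s \emph{speed of learning} is
\[
r_i=\liminf_{t\to\infty}-\frac1t\log\Prob[a^i_t\neq a^\omega].
\]

\section{Results}

The following is Theorem~1 of \citet{HST}, with $M/2$ in place of $M$.

\begin{theorem}\label{thm:main}
Consider a strongly connected network of any size, any discount factor $\delta\in[0,1)$ and any utility $u$ as above. In every equilibrium all agents have the same speed of learning, and this speed is at most $M/2$.
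\end{theorem}

Thus the speed of the whole society is at most the log-likelihood ratio of the strongest single signal. The next section presents the two ingredients of the proof, and Appendix~\ref{app:proofs} gives the proof in full.

\section{Analysis}

\subsection{Imitation}
Incentives and connectivity enter only through the first lemma, which is due to \citet[Lemma~2]{HST}. It holds because an agent can always copy a neighbor's latest action and keep it forever.

\begin{lemma}[Imitation]\label{lem:imitation}
In an equilibrium on a strongly connected network, $r_i=r_j$ for all $i$ and $j$.
\end{lemma}

\subsection{Dissent}
Fix a strategy profile and a state $\fg$. A \emph{signal array} specifies a signal for every agent and every period. The strategies turn each array into a sequence of action profiles, and the actions of the first $t$ periods depend only on the signals of those periods. Call an action other than $a^\fg$ a \emph{dissent}, and let $D_t$ be the set of arrays under which some agent dissents in period $t$.

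\begin{lemma}[The first dissenter]\label{lem:dissent}
Let $y,y^{(1)},\ldots,y^{(n)}$ be signal arrays such that each $y^{(i)}$ agrees with $y$ on all signals of the first $T$ periods and on all signals of agent $i$. If there is a dissent after period $T$ under $y$, then there is one under some $y^{(i)}$.
\end{lemma}

\subsection{Proof sketch for Theorem~\ref{thm:main}}
Draw the signals in $y$ from state $\fg$ through period $T$, and from another state $\ff$ afterwards. In $y^{(i)}$, let only agent $i$'s signals switch to $\ff$. If the agents learn in state $\ff$, then $y$ almost surely produces a dissent after $T$. By Lemma~\ref{lem:dissent}, so does some $y^{(i)}$. A union bound and \eqref{eq:M} then give
\[
1\leq n\sum_{t>T}\ee^{Mt/2}\,\Prob[\text{someone makes a mistake in period }t\mid\omega=\fg].
\]
This holds for every $T$, so the series diverges and some agent has speed at most $M/2$. By Lemma~\ref{lem:imitation}, all agents do. The size of the network appears only as a factor in front of the series, which is why it has no effect on the bound.

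\section{Arbitrary Networks and Strategies}

Without Lemma~\ref{lem:imitation}, the same proof bounds the speed of the slowest agent.

\begin{proposition}\label{prop:any}
On every finite network and under every strategy profile, $\min_i r_i\leq M/2$.
\end{proposition}

This strengthens Proposition~1 of \citet{HST}, which concerns equilibria and has the constant $M$. When signals are identically distributed over time, it also follows from \citet[Theorem~1]{Brandl}.

\section{Conclusion}

A group that learns must be able to leave a wrong consensus, and whoever leaves first has only her own signals to tell her that it is wrong. Those signals sometimes mislead her when the consensus is right, and this limits the speed of learning. The argument does not identify the exact speed of a given finite group, for which the finer analysis of \citet{Liu} is available in the symmetric binary case.

\appendix

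\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:imitation}]
Let $\lambda^i_t=\E[u(a^\omega,\omega)-u(a^i_t,\omega)]\geq0$ be agent $i$'s expected loss in period $t$. The cost of a mistake lies between two positive constants, so $r_i=\liminf_t-\frac1t\log\lambda^i_t$.

Let $j\in N_i$. Agent $i$ could follow her strategy through period $t$ and then play $a^j_t$ forever, for an expected loss of $\lambda^j_t$ in each later period. This deviation is not profitable, so
\[
\lambda^i_{t+1}\leq\sum_{k\geq0}\delta^k\lambda^i_{t+1+k}\leq\frac{\lambda^j_t}{1-\delta}.
\]
(For $\delta=0$ this is myopic optimality in period $t+1$.) Hence $r_i\geq r_j$. By strong connectivity, all speeds are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dissent}]
Let $t$ be the first period after $T$ with a dissent under $y$, and let $i$ be an agent who dissents then. If $y^{(i)}$ produces a dissent strictly between $T$ and $t$, we are done. Otherwise $y$ and $y^{(i)}$ produce the same actions before $t$: through period $T$ because the signals agree, and after $T$ because everyone plays $a^\fg$. Agent $i$ then has the same private history in period $t$ under both arrays, so she dissents under $y^{(i)}$ too.
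\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:any}]
By Lemma~\ref{lem:imitation} it suffices to show that $\min_i r_i\leq M/2$ under any strategy profile. Suppose instead that $M/2<\rho<\min_i r_i$. Then there is a constant $K$ such that, in every state and every period $t$, the probability that someone makes a mistake is at most $K\ee^{-\rho t}$. Fix a state $\ff\neq\fg$, and let $\Prob_\fg$ and $\Prob_\ff$ be the laws of the signal array in the two states. Since $a^\ff\neq a^\fg$,
\begin{equation}\label{eq:fast}
\Prob_\fg[D_t]\leq K\ee^{-\rho t}
\qquad\text{and}\qquad
\Prob_\ff[D_t^c]\leq K\ee^{-\rho t}.
\end{equation}

Fix $T$. Draw an array $y$ with independent entries, distributed as in state $\fg$ through period $T$ and as in state $\ff$ afterwards. Obtain $y^{(i)}$ from $y$ by redrawing, independently and as in state $\fg$, the signals that agents other than $i$ receive after $T$. Write $\Q$ for the joint law of these arrays.

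By \eqref{eq:M} and independence, changing the state from which $k$ signals are drawn multiplies the probability of any event by at most $\ee^{kM/2}$. In the first $t$ periods, $y$ has at most $nT$ signals not drawn from $\ff$, and $y^{(i)}$ has at most $t$ signals not drawn from $\fg$. So \eqref{eq:fast} gives
\[
\Q[y\notin D_t]\leq \ee^{nTM/2}K\ee^{-\rho t}
\qquad\text{and}\qquad
\Q[y^{(i)}\in D_t]\leq \ee^{tM/2}K\ee^{-\rho t}.
\]
The first bound tends to zero as $t\to\infty$, so $y$ almost surely produces a dissent after $T$. By Lemma~\ref{lem:dissent} and the second bound,
\[
1\leq\sum_{i\in N}\sum_{t>T}\Q[y^{(i)}\in D_t]\leq nK\sum_{t>T}\ee^{-(\rho-M/2)t}.
\]
For large $T$ the right-hand side is less than $1$, a contradiction.
\end{proof}

\section{Unbounded and Correlated Signals}\label{app:kl}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the same argument proves Theorem~1 of \citet{Brandl}.

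Drop \eqref{eq:M} and independence across agents. Assume instead that signals lie in standard Borel spaces, and that in each state $\fg$ the profiles $(s^i_t)_{i\in N}$ are i.i.d.\ over time with law $\mu^\fg$. These laws are mutually absolutely continuous, and $\mu^{i,\fg}$ is the marginal of agent $i$. For states $\ff\neq\fg$, put $\ell^i=\log(d\mu^{i,\ff}/d\mu^{i,\fg})$, and let $\kappa_i=\int\ell^i\,d\mu^{i,\ff}\in[0,\infty]$ be the Kullback--Leibler divergence.

\begin{proposition}[Brandl]
On every finite network and under every strategy profile, $\min_i r_i\leq\max_i\kappa_i$.
\end{proposition}

\begin{proof}
Suppose that $\max_i\kappa_i<\rho<\min_i r_i$, so that \eqref{eq:fast} holds for some $K$. Draw the signal profiles of $y$ independently, from $\mu^\fg$ through period $T$ and from $\mu^\ff$ afterwards. The law of $y$ is absolutely continuous with respect to $\Prob_\ff$, so by \eqref{eq:fast} it almost surely produces a dissent after $T$.

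To obtain $y^{(i)}$, redraw the signals of the agents other than $i$, independently in each period after $T$, from their conditional law under $\mu^\fg$ given $i$'s signal. On the first $t$ periods, the law of $y^{(i)}$ then has density $\exp(\Lambda^i_t)$ with respect to $\Prob_\fg$, where $\Lambda^i_t(s)=\sum_{k=T+1}^t\ell^i(s^i_k)$.

By the strong law of large numbers, $\sup_{i,\,t>T}\big(\Lambda^i_t(y)-\rho(t-T)\big)$ is almost surely finite. Its distribution does not depend on $T$, so there is a constant $C$, independent of $T$, that bounds it with probability at least $1/2$. Since $\Lambda^i_t(y^{(i)})=\Lambda^i_t(y)$, Lemma~\ref{lem:dissent} gives
\[
\frac12\leq\sum_{i\in N}\sum_{t>T}\Q\big[y^{(i)}\in D_t,\ \Lambda^i_t(y^{(i)})\leq C+\rho t\big]
\leq n\ee^{C}\sum_{t>T}\ee^{\rho t}\,\Prob_\fg[D_t].
\]
The last series converges because $\rho<\min_i r_i$. Letting $T\to\infty$ yields a contradiction.
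\end{proof}

\end{document}
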